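\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{algorithmic}
\usepackage[section]{algorithm}

\newcommand{\ord}{\mathsf{ord}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\stamp}{\mathsf{stamp}}
\newcommand{\anc}{\mathsf{ANC}}
\newcommand{\des}{\mathsf{DES}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Simpler Algorithms for Online Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kavitha and Mathew proved that a topological ordering of a directed acyclic graph
on $n$ vertices can be kept up to date through $m$ edge insertions in total time
$O(\min(n^{5/2},(m+n\log n)\sqrt m))$. We give a short, elementary proof of this
result.

For the $O(n^{5/2})$ bound we use a new algorithm with a single rule. Every edge
carries a marker on the integer line, which must stay ahead of the label of its
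tail. Among the edges into a vertex, the $c$-th marker to leave a position moves
forward by $c$. Correctness and running time follow from two counting arguments
of a few lines each. For the second bound we pare down an algorithm of Bender,
Fineman, Gilbert and Tarjan and show that it takes $O((m+n)\sqrt m)$ time. Both
algorithms are deterministic, detect cycles, have no parameters, and use only
arrays and linked lists.
\end{abstract}

\section{Introduction}
\label{intro}
A {\em topological ordering} of a directed graph $G=(V,E)$ assigns a number
$\ord(x)$ to every vertex $x$ so that $\ord(x)<\ord(y)$ whenever $(x,y)\in E$.
One exists exactly when $G$ is a directed acyclic graph (DAG). Given all of $G$,
repeated deletion of vertices of in-degree zero either lists the vertices in a
topological order or shows that $G$ has a cycle, in time $O(|V|+|E|)$
\cite{Kahn}. This {\em offline algorithm} is the only outside result that our
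proofs use.

In the {\em online} problem, $G$ starts with $n$ vertices and no edges, and $m$
edges arrive one by one. A topological ordering must be available after each
arrival. If an edge closes a cycle, the algorithm must report this and halt.
Calling the offline algorithm every time costs $O(m(m+n))$. We prove the two
bounds below.\footnote{There are no loops or parallel edges, and
$1\le m\le n^2$. The value of $m$ is not known in advance. Operations on integers
of $O(\log n)$ bits take constant time.}

\begin{theorem}
\label{thm1}
A deterministic algorithm solves the online topological ordering problem in total
time $O(n^{5/2})$ and space $O(n^2)$, however many edges arrive. It maintains the
ordering explicitly as a bijection from $V$ to $\{1,\ldots,n\}$.
\end{theorem}

\begin{theorem}
\label{thm2}
A deterministic algorithm solves the online topological ordering problem in total
time $O((m+n)\sqrt m)$ and space $O(m+n)$.
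\end{theorem}

These contain Theorems~1 and~2 of Kavitha and Mathew \cite{KM07}, whose bounds
are $O(n^{5/2})$ and $O((m+n\log n)\sqrt m)$. The problem arises, for instance,
in incremental circuit evaluation \cite{AHRSZ90} and in pointer analysis
\cite{PKH}.

\subsection{Previous Results}
\label{previous}
The bounds that preceded \cite{KM07} include $O(mn)$ by Marchetti-Spaccamela et
al.\ \cite{MNR}, $O(\min(m^{3/2}\log n,\ m^{3/2}+n^2\log n))$ by Katriel and
Bodlaender \cite{KB06}, and $O(n^{2.75})$ by Ajwani et al.\ \cite{AFM06}. The
$O(n^{5/2})$ algorithm of \cite{KM07} rearranges an array of the vertices in two
phases. Its analysis decomposes each rearrangement into swaps, and bounds their
total length by a linear programming argument from \cite{AFM06}. The second
algorithm of \cite{KM07} is a balanced two-way search that uses Fibonacci heaps
and a dynamic ordered list. Haeupler et al.\ \cite{HKMST} gave a simpler analysis
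of the same array algorithm. They also improved the second bound to $O(m^{3/2})$,
keeping the ordered list and replacing the heaps by median finding.

The work closest to ours is that of Bender, Fineman, Gilbert and Tarjan
\cite{BFG09,BFGT}, which contains the simplest deterministic algorithms we know
for the two bounds. Their algorithm for dense graphs takes $O(n^2\log n)$ time.
It labels each vertex with a lower bound on its number of ancestors, using the
fact that $c$ predecessors with labels at least $p$ justify the label $p+c$. It
sets each edge aside in a bucket until the label of its tail reaches a stored
value. Their algorithm for sparse graphs takes $O(m\min(m^{1/2},n^{2/3}))$ time.
It divides the vertices into levels, makes a backward search of bounded length
within a level, raises levels by a forward search, and moves the searched vertices
to the front of their level. Gu\'eneau et al.\ \cite{GJCP} showed that the
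current level can serve as the bound on the backward search, so that $m$ need not
be known.

With randomization, Cohen et al.\ \cite{CFKR} obtained the bounds of \cite{BFGT}
up to logarithmic factors from one labeling scheme. Expected times of
$\tilde O(m\sqrt n)$ \cite{BC18} and $\tilde O(m^{4/3})$ \cite{BK20} are also
known, as is time $m^{1+o(1)}$ for detecting the first cycle \cite{CKLMP}. These
results have considerably longer proofs.

\paragraph{Our Results.} We claim no new running time. What we simplify is the
following.\footnote{Details of \cite{BFGT} refer to its arXiv version.}
\begin{itemize}
\item Our main contribution is the algorithm behind Theorem~\ref{thm1}. It takes
the ``$p+c$'' fact and the buckets from \cite{BFG09,BFGT}, but its update rule
appears to be new. In \cite{BFGT}, each vertex has a counter and a bound for each
of about $\log n$ scales, and the counters are periodically reset. One edge can
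be counted repeatedly, so justifying a label takes a case analysis, and the
insertion that closes a cycle needs its own lemma. Our counters are never reset
and count each edge at most once, so every update is a direct instance of the
``$p+c$'' fact. Unlike \cite{KM07,HKMST}, we need no two-way search and no bound
on the distance that vertices move in an array. The analysis consists of
Lemmas~\ref{lem-rank} and~\ref{lem-jumps}.

\item The algorithm behind Theorem~\ref{thm2} is a reduced form of the sparse
algorithm of \cite{BFGT}, with the search bound of \cite{GJCP}. We drop the lists
of edges within a level, and we drop the cycle tests from both searches. The
searched vertices are instead handed to the offline algorithm, which
\cite{HKMST} also uses for reordering. One short argument
(Lemma~\ref{lem-move}) then covers both outcomes of the backward search as well
as cycle detection.
\end{itemize}
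To obtain the minimum of the two bounds without knowing $m$, run the second
algorithm until more than $n^{5/3}$ edges have arrived. Then feed these edges to
the first algorithm and continue with it.

\paragraph{Organization of the paper.} Section~\ref{algo} gives the marker
algorithm and its correctness, and Section~\ref{runtime} completes the proof of
Theorem~\ref{thm1}. Section~\ref{sparse} proves Theorem~\ref{thm2}.

\section{The $O(n^{5/2})$ Algorithm}
\label{algo}
We call $x$ the {\em tail} and $y$ the {\em head} of the edge $(x,y)$. The
algorithm stores
\begin{itemize}
\item a label $\ord(x)$ for every vertex $x$, initially $1$;
\item a {\em marker} $t(x,y)$ for every edge, equal to $1$ when the edge arrives;
\item a counter $C[y,p]$ for every vertex $y$ and every $p\in\{1,\ldots,n\}$,
initially $0$.
\end{itemize}
Different vertices may have the same label; Section~\ref{runtime} turns the
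labels into a bijection. The aim is that after each insertion every edge
satisfies
\begin{equation}
\label{goal}
\ord(x)<t(x,y)\le\ord(y).
\end{equation}

\subsection{Inserting an edge $(u,v)$}
Call an edge $(x,y)$ {\em due} if $t(x,y)\le\ord(x)$. Algorithm~\ref{alg-dense}
moves the markers of due edges forward, in any order, until no edge is due. We
call one iteration of its loop a {\em jump from $p$} by the edge $(x,y)$. The
{\em length} of the jump is the amount added in line~\ref{line-jump}.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE add $(u,v)$ to $G$ and set $t(u,v)=1$
\WHILE{some edge $(x,y)$ is due}
\STATE $p=t(x,y)$; \ $C[y,p]=C[y,p]+1$
\STATE $t(x,y)=p+C[y,p]$ \label{line-jump}
\STATE {\bf if} $t(x,y)>n$ {\bf then} report a cycle and halt
\STATE $\ord(y)=\max(\ord(y),\,t(x,y))$ \label{line-raise}
\ENDWHILE
\end{algorithmic}
\caption{Inserting $(u,v)$ by moving markers.}
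\label{alg-dense}
\end{algorithm}

For example, if four edges into $y$ jump from $10$, at whatever times, they land
on $11$, $12$, $13$ and $14$.

\subsection{Correctness}
Line~\ref{line-raise} maintains the second inequality in (\ref{goal}), and the
first holds when no edge is due. Thus $\ord$ is a topological ordering whenever
the loop ends without a report.

We next show that there are no false reports. Here and in Section~\ref{sparse},
let $G^*$ be the last acyclic graph in the input sequence, and fix a topological
ordering $\ord^*$ of $G^*$ that is a bijection onto $\{1,\ldots,n\}$. It is used
only in the analysis.

\begin{lemma}
\label{lem-rank}
While the edges of $G^*$ are being inserted, $\ord(y)\le\ord^*(y)$ for all $y$,
and no cycle is reported.
\end{lemma}
\begin{proof}
The inequality holds initially, and we use induction on the jumps. Consider a
jump from $p$ by an edge into $y$ that raises $C[y,p]$ to $c$. Markers only move
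forward, so the $c$ jumps counted by $C[y,p]$ were made by $c$ different edges
into $y$, which have $c$ different tails. Each of these edges was due when it
jumped, so its tail $x$ satisfied
\[ p\le\ord(x)\le\ord^*(x)<\ord^*(y). \]
Hence the interval $[p,\ord^*(y))$ contains $c$ different integers, and the new
marker is $p+c\le\ord^*(y)\le n$. So no cycle is reported, and
line~\ref{line-raise} preserves the inequality.
\end{proof}

Lemma~\ref{lem-jumps} below shows that the loop always stops. If $G$ has a cycle,
then (\ref{goal}) cannot hold for all edges, so the loop stops with a report.

\section{Running Time Analysis}
\label{runtime}

\begin{lemma}
\label{lem-jumps}
On any input, acyclic or not, Algorithm~\ref{alg-dense} makes at most
$2n^{5/2}+1$ jumps over all insertions.
\end{lemma}
\begin{proof}
Leave out the jump that reports a cycle, if there is one; then all markers stay
in $\{1,\ldots,n\}$. The jumps counted by one counter have lengths
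$1,2,3,\ldots$, so each of the $n^2$ counters accounts for at most $\sqrt n$
jumps of length at most $\sqrt n$. A marker travels less than $n$ in total, so
each of the $m\le n^2$ edges makes at most $\sqrt n$ jumps of length greater than
$\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It remains to find due edges quickly and to produce the bijection.

Keep the due edges in a list $Q$, and keep every other edge $(x,y)$ in a list
$L[x,t(x,y)]$. A jump takes an edge from $Q$, changes its marker, and puts it in
the appropriate list. Carry out line~\ref{line-raise} by increasing $\ord(y)$ one
unit at a time. When $\ord(y)$ goes from $q$ to $q+1$, the edges that become due
are exactly those of $L[y,q+1]$, so we move this whole list to the end of $Q$.

Also keep the vertices in an array $A[1..n]$ sorted by label, together with the
position of each vertex and, for each $q$, the number $b[q]$ of vertices with
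label at most $q$. When $\ord(y)$ goes from $q$ to $q+1$, exchange $y$ with
$A[b[q]]$, the last vertex in the block of label $q$, and decrease $b[q]$ by one.
The array stays sorted, so the positions in $A$ are the required bijection.

Each jump and each unit increase takes constant time. Labels never exceed $n$, so
there are fewer than $n^2$ unit increases. The tables and lists take $O(n^2)$
space and initialization time. By Lemma~\ref{lem-jumps} the total time is
$O(n^{5/2})$.
\end{proof}

\paragraph{Remark.} Although neither theorem needs it, a change to one line gives
the $O(n^2\log n)$ bound of \cite{BFG09,BFGT}. In line~\ref{line-jump}, let the
length be the largest power of two that divides $p$ and is at most $C[y,p]$, read
from a precomputed table. The new marker lies in $(p,\,p+C[y,p]]$, so the proof
of Lemma~\ref{lem-rank} still applies.

To count the jumps, again leave out a jump that reports a cycle. Say that a
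marker at $p$ has {\em height} $i$ if $2^i$ is the largest power of two dividing
$p$. A jump of length $2^i$ from such a $p$ increases the height. A jump of
length $2^j$ with $j<i$ decreases it by $i-j$. It requires
$2^j\le C[y,p]<2^{j+1}$, so it occurs at most $2^j$ times for each counter. The
height lost at this counter is therefore at most
$\sum_{j<i}(i-j)2^j<2^{i+1}$. At most $n^2/2^i$ counters belong to positions of
height $i$, so the total height lost is at most $2n^2(1+\log_2 n)$. The total
height gained exceeds the total lost by at most $m\log_2 n$. Every jump changes a
height, so there are $O(n^2\log n)$ jumps.

\section{The $O((m+n)\sqrt m)$ Algorithm}
\label{sparse}
Each vertex $x$ now has a {\em level} $\lev(x)$, initially $0$, and a positive
integer $\stamp(x)$. The initial stamps are $1,\ldots,n$. Vertices are ordered by
increasing level, and within a level by decreasing stamp. We can thus {\em move
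$x$ to the front of level $k$} in constant time, by setting $\lev(x)=k$ and
giving $x$ the next unused stamp. An insertion will use at most $n$ stamps, and
only if it leaves $G$ acyclic, so no stamp exceeds $n+n\binom n2\le n^3$. Hence
the order is represented by the distinct integers
$\ord(x)=n^3\lev(x)-\stamp(x)$.

Suppose that the current order is topological and $(u,v)$ arrives. Write
$x\leadsto y$ if there is a path from $x$ to $y$, possibly of length $0$, before
$(u,v)$ is added. For an integer $k\ge0$ define
\[ \anc_k=\{x: x\leadsto u,\ \lev(x)\ge k\},\qquad
   \des_k=\{y: v\leadsto y,\ \lev(y)<k\}. \]
Levels do not decrease along paths. So $\anc_k$ is found by a backward search
from $u$ that visits only vertices of level at least $k$. This search examines,
once each, exactly the edges with head in $\anc_k$. Likewise, a forward search
from $v$ finds $\des_k$ by examining exactly the edges with tail in $\des_k$.
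(If $\lev(u)<k$, then $\anc_k$ is empty; if $\lev(v)\ge k$, then $\des_k$ is
empty.)

\subsection{The algorithm}
Algorithm~\ref{alg-sparse} moves $\anc_k\cup\des_k$ to the front of level $k$.
This is correct for every $k$, and we choose $k$ so that the backward search is
short.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\STATE set $k=\lev(u)$ and search for $\anc_k$, giving up as soon as $k+1$ edges
have been examined
\STATE {\bf if} the search gave up {\bf then} set $k=k+1$
\COMMENT{now $\anc_k=\emptyset$}
\STATE search for $\des_k$ and let $S=\anc_k\cup\des_k$
\STATE add $(u,v)$ to $G$ and sort the induced subgraph $G[S]$ by the offline
algorithm
\STATE {\bf if} $G[S]$ has a cycle {\bf then} report it and halt
\STATE move the vertices of $S$, from last to first, to the front of level $k$
\end{algorithmic}
\caption{Inserting $(u,v)$ using levels.}
\label{alg-sparse}
\end{algorithm}

\begin{lemma}
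\label{lem-move}
If $G[S]$ is acyclic, the new order is a topological ordering of $G$. In
particular, a cycle is reported if and only if $G$ has one.
\end{lemma}
\begin{proof}
Levels in this proof are those before the move. Split the vertices outside $S$
into the set $P$ of those with level below $k$ and the set $R$ of the rest. The
new order lists $P$ in its old order, then $S$ in sorted order, then $R$ in its
old order. So it suffices to show that no edge leaves $R$ and no edge enters $P$.

Let $(x,y)$ be an old edge with $x\in R$. Then $\lev(y)\ge\lev(x)\ge k$. Also
$y\notin\anc_k$, since otherwise $x\in\anc_k$. Hence $y\in R$. Symmetrically, an
old edge with head in $P$ has its tail in $P$. For the new edge, the definitions
of $\anc_k$ and $\des_k$ give $u\notin R$ and $v\notin P$.
\end{proof}

\subsection{The running time}

\begin{lemma}
\label{lem-level}
No level exceeds $\sqrt{2m}$.
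\end{lemma}
\begin{proof}
Let $a(y)\le m$ be the number of edges of $G^*$ whose head strictly precedes $y$
in $\ord^*$. It suffices to show, by induction on the insertions, that
\[ a(y)\ge 1+2+\cdots+\lev(y)\qquad\text{for all } y. \]
This holds initially. A level changes only when an edge $(u,v)$ of $G^*$ is
inserted and a vertex $y\in\des_k$ moves to level $k$. In that case
$\ord^*(u)<\ord^*(y)$. If $k=\lev(u)$, we are done because $a(y)\ge a(u)$.
Otherwise the backward search gave up after examining $k$ edges whose heads have
level $k-1$ and have paths to $u$. Let $z$ be the first of these heads in
$\ord^*$. Then $z$ precedes $y$, and the $k$ edges are counted in $a(y)$ but not
in $a(z)$. Thus $a(y)\ge a(z)+k\ge 1+\cdots+(k-1)+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Correctness is Lemma~\ref{lem-move}, and the adjacency lists, levels and stamps
take $O(m+n)$ space. Initialization and the insertion that closes a cycle, if
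any, take $O(m+n)$ time. Consider the other insertions.

By Lemma~\ref{lem-level}, each backward search takes $O(\sqrt m)$ time. A forward
search spends $O(1+\mathrm{outdeg}(y))$ time on each $y\in\des_k$, and the level
of $y$ then increases. Levels never decrease, so this happens at most $\sqrt{2m}$
times for each $y$. All the searches together therefore take $O((m+n)\sqrt m)$
time.

No old edge goes from $\anc_k$ to $\des_k$, since it would lead to a lower level.
So every old edge of $G[S]$ has its head in $\anc_k$ or its tail in $\des_k$, and
was examined by a search. Hence building $G[S]$, sorting it and moving $S$ take
time proportional to that of the searches.
\end{proof}

\paragraph{Conclusions.} Both bounds of \cite{KM07} follow from one principle,
which comes from \cite{BFG09,BFGT}: raise the label of a vertex only when enough
distinct vertices or edges are known to precede it in the final ordering. With
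one counter for each vertex and position, the $O(n^{5/2})$ bound reduces to
counting short and long jumps.

\end{document}
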